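\documentclass{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\SN}{\mathit{SN}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\DE}{\mathcal{D}_E}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\IH}{\emph{IH}}
\newcommand{\To}{\Rightarrow}

\title{Arithmetical proofs of strong normalization\\ for recursive equations on intersection types,\\ and their limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
David and Nour proved in Peano arithmetic that positive recursive equations on simple types preserve the strong normalization of the $\lambda$- and $\lambda\mu$-calculi. We extend their theorem to intersection types and to a decidable class of equations that need not be positive. This class contains the example they left open.

We then show that no such theorem can cover all the normalizing equations. Already for one equation $X\approx F$, weak and strong normalization are $\Pi^0_2$-complete, and every consistent recursively axiomatized extension of Peano arithmetic fails to prove the normalization of some strongly normalizing equation. Problem 11 of the TLCA list, which asks for a criterion, therefore has no effective solution.
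\end{abstract}

\section{Introduction}

Simple types guarantee that all the computations of a $\lambda$-term end, but they reject many terms whose computations do end. There are two classical ways to type more terms without changing the terms themselves.

One is to let a term have several types at once. This gives the system $\mathcal D$ of intersection types \cite{CD}, which types exactly the strongly normalizing terms \cite{Pot}. Its strong normalization can be proved in first order Peano arithmetic $\PA$ \cite{Dav,Val}.

The other is to impose recursive equations $X_i\approx F_i$ on simple types. Termination then depends on the equations. Mendler \cite{Men} proved that it holds exactly when they are \emph{positive}: no variable $X$ is congruent to a type where $X$ occurs negatively. His argument uses reducibility candidates. David and Nour \cite{DN} replaced it by a proof in $\PA$, which also applies to Parigot's $\lambda\mu$-calculus \cite{Par}. They later added conjunction and disjunction, with their own term constructors \cite{DN2}.

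When intersections and equations are combined, positivity is no longer the right condition. The equations
\begin{equation}\label{gentzen}
X\approx (Y\to X)\wedge(X\to X),\qquad Y\approx X\to Y
\end{equation}
are not positive, and yet they preserve strong normalization. The problem of finding which equations on intersection types preserve (strong) normalization dates from 1993 and is number 11 in the TLCA list \cite{TLCA}. At the end of \cite{DN}, David and Nour ask whether their proof extends to such equations and what positivity should mean for an intersection. They single out (\ref{gentzen}) as a system for which no proof in $\PA$ was known.

Sufficient conditions have been studied for filter models, where there is a universal type and the property at stake is head normalization. Breuvart's stratified positivity \cite{Bre} combines levels and polarities with the order on types. Dezani-Ciancaglini et al.\ \cite{DDG} give a polarity condition and note that it is not necessary, because an intersection can neutralize a negative occurrence. These works rely on reducibility. Equations close to (\ref{gentzen}) also underlie the models of \cite{CDZ,HL}.

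We prove two theorems. The first (Theorem \ref{main}) extends the one of David and Nour. We define a decidable class of equations on intersection types, called \emph{tame}, and we prove in $\PA$ that they preserve the strong normalization of the $\lambda\mu$-calculus. Positive equations are tame, and so is (\ref{gentzen}).

The second (Theorem \ref{limit}) shows that the hypothesis of the first cannot be replaced by a decidable necessary and sufficient condition, nor by the bare assumption that the system is normalizing. From any $\Pi^0_2$ sentence we build a single equation which is strongly normalizing if the sentence is true, and types a term without normal form if it is false.

The inductions on reduction and size follow \cite{Dav,DN}. Persistent terms are a typed form of the persistently normalizing terms of \cite{CDZ,HL,TD}, and the definition of tameness is in the spirit of \cite{Bre,DDG}. The second theorem uses intersections to constrain the shape of terms, as in Urzyczyn's work on inhabitation \cite{Urz}, together with a parametricity argument in the sense of Reynolds \cite{Rey}.

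Section \ref{calc} introduces the calculus and the tame equations. The first theorem is proved in Section \ref{sn} and the second in Section \ref{arb}. Section \ref{appl} draws the consequences and Section \ref{open} lists what remains open.

\section{The typed calculus}\label{calc}

\begin{definition}
We use $\lambda$-variables $x,y,\dots$ and $\mu$-variables $\alpha,\beta,\dots$
\begin{enumerate}
\item Terms, taken up to the renaming of bound variables, are given by
\[M::= x\mid \lambda x\,M\mid (M\;M)\mid \mu\alpha\,M\mid(\alpha\;M).\]
A $\lambda$-term is a term without $\mu$-variables. A \emph{stack} $\pi$ is a finite sequence $N_1\dots N_n$ of terms, and $(M\;\pi)$ stands for $(\dots(M\;N_1)\dots N_n)$.
\item A \emph{substitution} $\theta$ sends finitely many $\lambda$-variables to terms and finitely many $\mu$-variables to pairs $(\beta,\pi)$. The term $M[\theta]$ is defined as usual, without capture, with $(\alpha\;Q)[\theta]=(\beta\;(Q[\theta]\;\pi))$ when $\theta(\alpha)=(\beta,\pi)$.
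\item The reduction $\rhd$ is the contextual closure of $(\lambda x\,M\;N)\rhd M[x:=N]$ and $(\mu\alpha\,M\;N)\rhd\mu\beta\,M[\alpha:=(\beta,N)]$, where $\beta$ is fresh. The set of strongly normalizing terms is $\SN$.
\end{enumerate}
\end{definition}

\begin{definition}
Types are built with $\to$ and $\wedge$ from constants, one of which is $\bot$, and from finitely many variables $X_i$. A \emph{system of equations} $E$ gives one equation $X_i\approx F_i$ for each variable, and $\approx$ denotes the congruence it generates. The system $\DE$ has the following rules, where contexts contain declarations $x:A$ and $\alpha:\neg A$.
\[
\frac{}{\Gamma,x:A\vdash x:A}\qquad
\frac{\Gamma\vdash M:A\quad A\approx B}{\Gamma\vdash M:B}
\]
\[
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x\,M:A\to B}\qquad
\frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash(M\;N):B}
\]
\[
\frac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\wedge B}\qquad
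\frac{\Gamma\vdash M:A_1\wedge A_2}{\Gamma\vdash M:A_i}
\]
\[
\frac{\Gamma,\alpha:\neg A\vdash M:\bot}{\Gamma\vdash\mu\alpha\,M:A}\qquad
\frac{\Gamma,\alpha:\neg A\vdash M:A}{\Gamma,\alpha:\neg A\vdash(\alpha\;M):\bot}
\]
\end{definition}

Without $\wedge$, this is the system of \cite{DN}. To \emph{unfold} a type is to replace, any number of times, an occurrence of some $X_i$ by $F_i$.

\begin{lemma}\label{cong}
Two types are congruent iff they have a common unfolding. Hence $A\to B\approx A'\to B'$ implies $A\approx A'$ and $B\approx B'$. A constant, an arrow and an intersection are pairwise non-congruent, and so are distinct constants.
\end{lemma}
\begin{proof}
The rewrite rules $X_i\mapsto F_i$ are orthogonal, hence confluent. Unfolding preserves the main symbol of a type that is not a variable. \qed
\end{proof}

\begin{definition}
Add a new constant $\top$. A \emph{prime} is a constant or an arrow type, taken up to $\approx$. The sets $c(A)$ of \emph{components} of the types $A$ are the least sets of primes such that $\top\in c(A)$, $A\in c(A)$ when $A$ is prime, $c(A\wedge B)=c(A)\cup c(B)$, and $c(X_i)=c(F_i)$. We write $\Pi_E$ for the finite set made of $\top$ and of the primes that are sub-terms of the $F_i$.
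\end{definition}

The set $c(A)$ is finite and is not changed by unfolding, so it depends only on the class of $A$. The components of the $X_i$ are in $\Pi_E$. If $A\to B\in\Pi_E$, so are the components of $A$ and $B$.

\begin{definition}
Given a preorder $\le$ on primes, write $A\le B$ when each component of $B$ is above a component of $A$. The preorder is a \emph{simulation} if $\top$ is a greatest element and
\[p\le A\to B\quad\text{implies}\quad p=A'\to B'\ \text{ with }\ A\le A'\text{ and }B'\le B.\]
The \emph{trivial} simulation is given by: $p\le q$ iff $p=q$ or $q=\top$.
\end{definition}

A simulation on $\Pi_E$ extends to all primes, by taking the least preorder that contains it and has $\top$ as a greatest element.

\begin{definition}\label{tame}
Suppose given a simulation on $\Pi_E$ and, for each $p\in\Pi_E$, a \emph{level} in $\mathbb N$ and a \emph{sign} in $\{+,-\}$. Say that a type $A$ \emph{has sign $\varepsilon$ at level $d$} if each component of $A$ is above a component of $A$ which either has level less than $d$, or has level $d$ and sign $\varepsilon$. The system $E$ is \emph{tame} if these data can be chosen so that the following hold.
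\begin{enumerate}
\item If $A\to B\in\Pi_E$ has level $d$ and sign $\varepsilon$, then $A$ has sign $-\varepsilon$ and $B$ has sign $\varepsilon$ at level $d$.
\item No prime of sign $+$ is below a prime of sign $-$ of the same level.
\end{enumerate}
\end{definition}

Tameness is decidable. Indeed $\approx$ is generated by finitely many ground equations, so it is decidable, and the levels can be taken less than the size of $\Pi_E$.

\begin{theorem}\label{main}
If $E$ is tame, every term typable in $\DE$ is strongly normalizing. This statement, including its quantifier on $E$, is provable in $\PA$.
\end{theorem}

Call $E$ \emph{positive} if, whenever $X_i\approx T$, each occurrence of $X_i$ in $T$ is on the left of an even number of arrows. On simple types this is Mendler's condition. The next proposition thus shows that Theorem \ref{main} contains the theorem of \cite{DN}.

\begin{proposition}
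Every positive system is tame.
\end{proposition}
\begin{proof}
Take the trivial simulation. Draw a graph on $\Pi_E$ with a negative edge from $A\to B$ to each component of $A$ and a positive edge to each component of $B$. We claim that a closed walk has an even number of negative edges.

Represent each vertex by a type of minimal size. These sizes cannot decrease at every step of the walk. So for one of its edges, say from the representative $A\to B$ to $q$, the prime $q$ is a component of a variable $X$ which is a conjunct of $A$ (of $B$, if the edge is positive). Unfold $X$ until $q$ appears as a conjunct. Continue in the same way inside $q$, following the walk and replacing each vertex by its representative, until $A\to B$ is reached. We get $T\approx X$ with an occurrence of $X$ on the left of as many arrows as the walk has negative edges. This proves the claim.

Give distinct levels to the strongly connected classes, so that no edge increases the level. In each class choose a base vertex, and define the sign of a vertex by the parity of the number of negative edges on a walk leading to it from the base. By the claim, the choice of the walk does not matter. Condition 1 follows. Condition 2 holds because $\top$ is alone on its level. \qed
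\end{proof}

\noindent{\bf Examples}

Here $a$ and $b$ are constants, all constants have level $0$, and $\delta=\lambda x\,(x\;x)$.
\begin{enumerate}
\item The system (\ref{gentzen}) is tame. Put $p=Y\to X$, $q=X\to X$ and $r=X\to Y$. The relations $p\le q$ and $p\le r$ give $X\le Y$ and generate a simulation. Give $p$ level 1 and sign $-$, give $r$ level 1 and sign $+$, and give $q$ level 2.
\item The equation $X\approx(a\to b)\wedge(X\to b)$ is tame. Put $a\to b$ at level 1 and below both $a$ and $X\to b$, and put $X\to b$ at level 2.
\item Positivity in one conjunct is not enough: $(\delta\;\delta)$ is typable with the equation $X\approx((a\wedge(a\to b))\to b)\wedge(X\to b)$.
\item Condition 2 cannot be dropped. Take $X\approx(Y\to b)\wedge(X\to b)$ and $Y\approx(X\to b)\wedge(Y\to b)$. Put the two arrows below each other, at level 1, with opposite signs. Condition 1 holds, but $(\delta\;\delta)$ is typable.
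\end{enumerate}

\noindent{\bf Notations and remarks}
\begin{itemize}
\item From now on, types are taken up to $\approx$. The letters $p,q,r$ denote primes, and \IH{} is the induction hypothesis.
\item We write $\pi\in\SN$ when all the terms of the stack $\pi$ are in $\SN$.
\item For $M\in\SN$, let $h(M)$ be the greatest length of a sequence starting at $M$ in which each step goes to a one-step reduct or to a proper sub-term. It is finite, since a reduction of a sub-term is also one of the whole term. It is invariant under injective renaming of variables.
\item A term $M$ \emph{has a head redex} if $M=(R\;\pi)$ with $R=(\lambda x\,P\;N)$ or $R=(\mu\alpha\,P\;N)$. We call $N$ its \emph{argument}. The \emph{contractum} of $M$ is the term obtained by contracting $R$.
\end{itemize}

\section{Proof of the strong normalization}\label{sn}

\subsection{The idea of the proof}

Consider the system (\ref{gentzen}). Call a term persistent if it stays in $\SN$ when it is applied to any arguments in $\SN$ of suitable types. We want every typed term of $\SN$ to be persistent. One fact holds for all equations: substituting persistent terms in a typed term of $\SN$ gives a term of $\SN$.

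Let $M\in\SN$ have type $X$. Whatever the conjunct $X\to X$ accepts as arguments, $Y\to X$ accepts too, so we may ignore the former. Applying $M$ then substitutes only variables of type $Y$. Such a variable receives arguments of type $X$ which are smaller than $M$. They are persistent by induction, and the fact above applies. The induction would break down if a term headed by one of these variables could itself have type $X$. Condition 2 excludes this, while allowing $X\le Y$.

\subsection{A lemma on the un-typed calculus}

\begin{lemma}\label{untyped}
\begin{enumerate}
\item If $\pi\in\SN$, then $(x\;\pi)\in\SN$. If $M\in\SN$, then $\lambda x\,M$, $\mu\alpha\,M$ and $(\alpha\;M)$ are in $\SN$.
\item Let $M$ have a head redex, with argument $N$ and contractum $M'$. If $N,M'\in\SN$, then $M\in\SN$.
\item For such an $M$, the term $(M[\theta]\;\pi)$ has a head redex, with argument $N[\theta]$ and contractum $(M'[\theta]\;\pi)$.
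\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 is clear and point 3 is the commutation of substitutions. For point 2, write $M=(R\;\pi)$ and let $P$ be the body of the abstraction of $R$. A reduction of $P$ induces one, at least as long, of any substitution instance of $P$. So $P,N,\pi\in\SN$. An infinite reduction of $M$ must then contract a reduct of $R$, and the term it obtains is a reduct of $M'$. \qed
\end{proof}

\subsection{Some lemmas on the typing}

In this subsection and the next, $E$ is arbitrary and $\le$ is any simulation. We work in a system that types at least the terms of $\DE$. Its contexts contain declarations $x:A$ and $\alpha:\neg p$, and its judgments are $\Gamma\Vdash M:p$. We write $\Gamma\Vdash M:A$ when $\Gamma\Vdash M:p$ for every $p\in c(A)$.
\[
\frac{p\in c(A)}{\Gamma,x:A\Vdash x:p}\qquad
\frac{\Gamma\Vdash M:p\quad p\le q}{\Gamma\Vdash M:q}
\]
\[
\frac{\Gamma,x:A\Vdash M:B}{\Gamma\Vdash\lambda x\,M:A\to B}\qquad
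\frac{\Gamma\Vdash M:A\to B\quad\Gamma\Vdash N:A\quad p\in c(B)}{\Gamma\Vdash(M\;N):p}
\]
\[
\frac{\Gamma,\alpha:\neg p\Vdash M:\bot}{\Gamma\Vdash\mu\alpha\,M:p}\qquad
\frac{\Gamma,\alpha:\neg p\Vdash M:p}{\Gamma,\alpha:\neg p\Vdash(\alpha\;M):\bot}
\]

\begin{lemma}\label{transl}
Let $\Gamma\vdash M:A$ in $\DE$. Let $\Gamma'$ be obtained from $\Gamma$ by replacing each $\alpha:\neg B$ by $\alpha:\neg p$ for some $p\in c(B)$. Then $\Gamma'\Vdash M:A$.
\end{lemma}
\begin{proof}
By induction on the derivation. For $\mu\alpha\,M:A$, use the \IH{} once for each component of $A$. \qed
\end{proof}

\begin{definition}\label{accept}
\begin{enumerate}
\item A prime $p_0$ \emph{accepts} the stack $N_1\dots N_n$ in $\Gamma$, \emph{with result} $p_n$, if there are primes $p_1,\dots,p_n$ such that, for $1\le i\le n$, we have $p_{i-1}=A_i\to B_i$, $\Gamma\Vdash N_i:A_i$ and $p_i\in c(B_i)$.
\item A substitution $\theta$ is \emph{typed} from $\Gamma$ to $\Gamma'$ if the following hold. For $x:A$ in $\Gamma$, we have $\Gamma'\Vdash x[\theta]:A$. For $\alpha:\neg p$ in $\Gamma$ with $\theta(\alpha)=(\beta,\pi)$, the context $\Gamma'$ contains $\beta:\neg q$ and $p$ accepts $\pi$ in $\Gamma'$ with a result $\le q$. Here $\alpha\notin\dom(\theta)$ counts as sent to $\alpha$ and the empty stack.
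\end{enumerate}
\end{definition}

\begin{lemma}\label{typing}
Contexts are omitted where they do not change.
\begin{enumerate}
\item If $M:A$ and $A\le B$, then $M:B$. If $M:p$ and $p$ accepts $\pi$ with result $q$, then $(M\;\pi):q$.
\item If $p'\le p$ and $p$ accepts $\pi$ with result $q$, then $p'$ accepts $\pi$ with a result $\le q$.
\item If $(M\;\pi):q$, then $M:p$ for some $p$ that accepts $\pi$ with a result $\le q$. If $M$ is a variable declared of type $A$, we can take $p\in c(A)$.
\item If $\Gamma\Vdash M:p$ and $\theta$ is typed from $\Gamma$ to $\Gamma'$, then $\Gamma'\Vdash M[\theta]:p$.
\item If $\Gamma\Vdash\lambda x\,M:A\to B$, then $\Gamma,x:A\Vdash M:B$. If $\Gamma\Vdash\mu\alpha\,M:p$, then $\Gamma,\alpha:\neg p\Vdash M:\bot$. If $(\alpha\;M):q$ with $\alpha:\neg p$, then $M:p$ and $q$ is not an arrow.
\item If $M:p$ has a head redex, then its argument is typable and its contractum has type $p$.
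\end{enumerate}
\end{lemma}
\begin{proof}
Points 1 and 2 follow from the definitions, by induction on $\pi$. Point 3 is by induction on the length of $\pi$, using point 2. Point 4 is by induction on the derivation, using point 1 for $(\alpha\;Q)$.

For point 5, the term $\lambda x\,M$ was given a type $A'\to B'\le A\to B$ from $\Gamma,x:A'\Vdash M:B'$. Since $A\le A'$ and $B'\le B$, points 4 and 1 give the result. The case of $\mu\alpha\,M$ is similar. Finally, $\bot$ is not below an arrow.

For point 6, write $M=(H\;N\;\pi)$ with $H$ an abstraction. By point 3, we have $H:A\to B$ and $N:A$, and some $r\in c(B)$ accepts $\pi$ with a result $\le p$. By points 5 and 4, the contractum of $(H\;N)$ has type $r$. In the $\mu$ case, declare the new variable as $\beta:\neg r$. \qed
\end{proof}

Fix an infinite context $\Gamma_0$ that declares all the variables and uses each possible type infinitely often. Unless another context is mentioned, typings are in $\Gamma_0$ and substitutions are typed from $\Gamma_0$ to $\Gamma_0$. Up to renaming, every typable term is typable in $\Gamma_0$, and a bound variable can be chosen fresh and of the required type.

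A typable term is of the form $(x\;P_1\dots P_n)$, $\lambda x\,M'$, $\mu\alpha\,M'$ or $(\alpha\;Q)$, or it has a head redex. Several proofs below show $(M[\theta]\;\pi)\in\SN$, for $\pi\in\SN$ possibly empty, by induction on $h(M)$. The following cases are always treated in the same way and will be called \emph{routine}.
\begin{itemize}
\item $M=(x\;P_1\dots P_n)$ with $x\notin\dom(\theta)$. The \IH{} gives $P_i[\theta]\in\SN$.
\item $M$ has a head redex. Apply the \IH{} to its argument and to its contractum, which is possible by Lemma \ref{typing}(6), and conclude by Lemma \ref{untyped}.
\item $\pi$ is empty and $M$ is an abstraction, or is $(\alpha\;Q)$ with $\alpha\notin\dom(\theta)$. Apply the \IH{} to the immediate sub-term.
\end{itemize}

\subsection{Persistent terms}

\begin{definition}
\begin{enumerate}
\item A term $M$ is \emph{$p$-persistent} if $M:p$ and $(M\;\pi)\in\SN$ for every $\pi\in\SN$ accepted by $p$. It is \emph{$A$-persistent} if it is $p$-persistent for every $p\in c(A)$.
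\item A type $A$ is \emph{safe} if every $M\in\SN$ of type $A$ is $A$-persistent.
\item A stack is \emph{persistent for $p$} if $p$ accepts it in such a way that, in the notation of Definition \ref{accept}, each $N_i$ is $A_i$-persistent.
\item A typed substitution $\theta$ is \emph{persistent} if $\theta(x)$ is $A$-persistent for each $x:A$ in its domain, and the stack of $\theta(\alpha)$ is persistent for $p$ for each $\alpha:\neg p$ in its domain.
\end{enumerate}
\end{definition}

A persistent term is in $\SN$, since the empty stack is always accepted. By Lemma \ref{typing}(2), a $p$-persistent term is $q$-persistent for every $q\ge p$.

\begin{lemma}\label{pers}
Let $M\in\SN$ and $M:p$. If $\theta$ is persistent and $\pi$ is persistent for $p$, then $(M[\theta]\;\pi)\in\SN$.
\end{lemma}
\begin{proof}
By induction on $h(M)$. Four cases are not routine.
\begin{itemize}
\item $M=(x\;P_1\dots P_n)$ with $x:A$ in $\dom(\theta)$. By the \IH, $P_i[\theta]\in\SN$. By Lemma \ref{typing}, a component of $A$ accepts $P_1[\theta]\dots P_n[\theta]\,\pi$. We conclude because $\theta(x)$ is $A$-persistent.
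\item $M=\lambda x\,M'$ and $\pi=N\pi'$. Then $p=A\to B$. Choose $x:A$, so that $M':B$. The extension $\theta'$ of $\theta$ by $x:=N$ is persistent, and $\pi'$ is persistent for a component of $B$. The \IH{} gives $(M'[\theta']\;\pi')\in\SN$, and Lemma \ref{untyped}(2) applies.
\item $M=\mu\alpha\,M'$. Choose $\alpha:\neg p$ and a fresh $\beta:\neg q$, where $q$ is the result of $\pi$. The extension $\theta'$ of $\theta$ by $\alpha:=(\beta,\pi)$ is persistent, so $\mu\beta\,M'[\theta']\in\SN$ by the \IH. This term is obtained from $(M[\theta]\;\pi)$ by contracting the head redex once for each term of $\pi$. Apply Lemma \ref{untyped}(2) repeatedly.
\item $M=(\alpha\;Q)$ with $\theta(\alpha)=(\beta,\pi')$. Then $p$ is not an arrow, so $\pi$ is empty. The \IH{} gives $(Q[\theta]\;\pi')\in\SN$. \qed
\end{itemize}
\end{proof}

\begin{lemma}\label{finite}
\begin{enumerate}
\item Constants are safe. If $A$ and $B$ are safe, so are $A\wedge B$ and $A\to B$.
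\item If all the $X_i$ are safe, then every typable term is in $\SN$.
\end{enumerate}
\end{lemma}
\begin{proof}
In point 1, only $A\to B$ needs an argument. Let $M\in\SN$ have this type and let $N\pi\in\SN$ be accepted by it. The term $N$ is $A$-persistent, so $(M\;N)\in\SN$ by Lemma \ref{pers}. This term has type $B$, so it is $B$-persistent. Thus $(M\;N\;\pi)\in\SN$.

In point 2, all types are safe by point 1. We argue by induction on the term. For $(M\;N)$, we have $M:A\to B$ and $N:A$, both in $\SN$, and we use the safety of $A\to B$. The other cases follow from Lemma \ref{untyped}(1). \qed
\end{proof}

\subsection{Proof of the strong normalization}

Now let $E$ be tame, with the data of Definition \ref{tame}.

\begin{proposition}\label{level}
If the primes of level less than $d$ are safe, so are those of level $d$.
\end{proposition}
\begin{proof}
Let $\Pi^\varepsilon$ be the set of primes of level $d$ and sign $\varepsilon$. Call a prime \emph{low} if its level is less than $d$. Signs of types are taken at level $d$. A typed substitution is \emph{admissible} if all its terms are in $\SN$, the $\lambda$-variables of its domain have types of sign $+$, and the $\mu$-variables of its domain have types $\neg p$ with $p\in\Pi^-$.

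\smallskip
\emph{Claim.} Let $M\in\SN$ be typable and let $\theta$ be admissible. Then
\begin{itemize}
\item[(a)] $M[\theta]\in\SN$;
\item[(b)] if $M:p$ with $p\in\Pi^-$, then $M[\theta]$ is $p$-persistent.
\end{itemize}
Since low primes are safe and persistence is inherited upwards, (a) and (b) imply
\begin{itemize}
\item[(c)] if $M:A$ and $A$ has sign $-$, then $M[\theta]$ is $A$-persistent.
\end{itemize}
We prove the claim by induction on $h(M)$, leaving out the routine cases.

\smallskip
Let $M=(x\;P_1\dots P_n):p$ with $x\in\dom(\theta)$. By the \IH, $P_i[\theta]\in\SN$. Some component $p_0$ of the type of $x$ accepts $P_1\dots P_n$ with a result $\le p$. By Lemma \ref{typing}(2), we may replace $p_0$ by a smaller component, so we may assume that it is low or in $\Pi^+$. If $p_0\in\Pi^+$ and $n>0$, the right side of $p_0$ has sign $+$, and the next prime $p_1$ can be chosen in the same way. Continuing, we get $p_0,\dots,p_j$ such that
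\begin{itemize}
\item $p_0,\dots,p_{j-1}\in\Pi^+$, and $p_j$ accepts $P_{j+1}\dots P_n$ with a result $\le p$;
\item either $p_j$ is low, or $j=n$ and $p_n\in\Pi^+$.
\end{itemize}
The left sides of $p_0,\dots,p_{j-1}$ have sign $-$. By (c) for $P_1,\dots,P_j$, the stack $P_1[\theta]\dots P_j[\theta]$ is persistent for $p_0$. By Lemma \ref{pers}, the term
\[R=(\theta(x)\;P_1[\theta]\dots P_j[\theta])\]
is in $\SN$, and it has type $p_j$. If $p_j$ is low, $R$ is $p_j$-persistent. Then $M[\theta]$ is $p$-persistent, which gives (a) and (b). Otherwise $M[\theta]=R$, which gives (a). In this case $p_n\le p$ and $p_n\in\Pi^+$, so $p\notin\Pi^-$ by condition 2 and there is nothing to prove for (b).

\smallskip
Let $M=\lambda x\,M':p$ with $p=A\to B\in\Pi^-$, and let $N\pi\in\SN$ be accepted by $p$. Choose $x:A$. Since $A$ has sign $+$, the extension $\theta'$ of $\theta$ by $x:=N$ is admissible. Since $B$ has sign $-$, the term $M'[\theta']$ is $B$-persistent by (c). So $(M'[\theta']\;\pi)\in\SN$, and Lemma \ref{untyped}(2) gives $(M[\theta]\;N\;\pi)\in\SN$.

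\smallskip
Let $M=\mu\alpha\,M':p$ with $p\in\Pi^-$, and let $\pi\in\SN$ be accepted by $p$ with result $q$. Choose $\alpha:\neg p$ and a fresh $\beta:\neg q$. The extension $\theta'$ of $\theta$ by $\alpha:=(\beta,\pi)$ is admissible, so $M'[\theta']\in\SN$ by (a). As in Lemma \ref{pers}, we get $(M[\theta]\;\pi)\in\SN$.

\smallskip
Let $M=(\alpha\;Q)$ with $\theta(\alpha)=(\beta,\pi)$ and $\alpha:\neg r$. Then $r\in\Pi^-$ and $Q:r$. By (b), $(Q[\theta]\;\pi)\in\SN$, so $M[\theta]\in\SN$. The types of $M$ accept only the empty stack, so (b) follows. The claim is proved.

\smallskip
With $\theta$ empty, (b) says that the primes of $\Pi^-$ are safe. Let $p\in\Pi^+$, let $N\in\SN$ have type $p$, and let $\pi\in\SN$ be accepted by $p$. Take a fresh $x:p$. Then (a), applied to $(x\;\pi)$ and $[x:=N]$, gives $(N\;\pi)\in\SN$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{main}]
By induction on the level, all the primes of $\Pi_E$ are safe. So the $X_i$ are safe, and Lemmas \ref{transl} and \ref{finite} give the strong normalization.

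Congruence, typing and membership in $\SN$ are $\Sigma^0_1$ predicates, uniformly in $E$. Persistence is $\Pi^0_2$. Each statement proved by induction above is a fixed first order formula built from these predicates, in which $E$, the simulation, the levels and the types occur as numerical parameters. The proof is therefore a proof in $\PA$. \qed
\end{proof}

\section{Arbitrary equations}\label{arb}

In this section all terms are $\lambda$-terms.

\begin{theorem}\label{limit}
From each $\Pi^0_2$ sentence $\varphi$ one can compute a single equation $X\approx F$ with the following properties.
\begin{enumerate}
\item If $\varphi$ is true, every typable term is strongly normalizing.
\item If $\varphi$ is false, some typable term has no normal form.
\end{enumerate}
Moreover, the second implication is provable in $\PA$.
\end{theorem}

\subsection{The idea of the proof}

We code a machine working on binary words. The type $X$ is the type of words, and each letter of a word carries a copy of the program. To read a letter is to obtain the program and the rest of the word. The type of an instruction has two conjuncts. One says that the instruction can be applied to words, and it makes $X$ occur negatively. The other does not contain $X$, and describes with constants what the instruction has to do.

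The difficulty is that these types have unintended inhabitants. For instance, a word may answer several times, under a free variable, or may return to an earlier question. To control them all, we interpret the constants by sets of terms that are chosen anew for each configuration.

\subsection{Stack machines}

\begin{definition}
A \emph{stack machine} has states $1,\dots,s$ and $m\ge1$ registers holding finite words over $\{0,1\}$. To each state $\ell$ it associates an index $j\le m$ and, for $a\in\{0,1\}$, a word $u_a$ and a state $\ell_a$. In the configuration $(\ell,w_1,\dots,w_m)$, it halts if $w_j$ is empty. If $w_j=aw$, it replaces $w_j$ by $u_aw$ and goes to the state $\ell_a$. It is \emph{mortal} if it halts from every configuration.
\end{definition}

The next lemma is a variant of Herman's theorem on uniform halting \cite{Her}.

\begin{lemma}\label{machine}
From $\varphi=\forall n\,\exists t\,R(n,t)$, with $R$ primitive recursive, one can compute a stack machine that is mortal iff $\varphi$ is true.
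\end{lemma}
\begin{proof}
Primitive recursive functions are computed by loop programs \cite{MR}. Let $L$ be a loop program that clears its working variables, preserves $n$ and $t$, and makes $b$ non-zero iff $R(n,t')$ holds for some $t'\le t$. Compile
\[\textbf{repeat }\ L;\ t:=t+1\ \textbf{ until }\ b\neq0\]
into a counter machine, whose instructions are increment, decrement-or-jump-if-zero, and stop. Each loop of $L$ counts down a private counter, and copies are made by loops that count down their source. By induction on the nesting of loops, the code of $L$ reaches its exit from any of its instructions, whatever the counters contain. So, from any configuration, the machine stops or reaches the beginning of $L$. From there it stops iff $\exists t\,R(n,t)$ holds for the current $n$.

Represent a counter by the number of leading 1's of a word. An increment has $u_a=1a$. A decrement-or-jump has $u_1$ empty and $u_0=0$. The stop state erases the first register letter by letter. Until it halts or enters the stop state, this stack machine follows the counter machine. On words of the form $1^n0$, it meets no empty register before the stop state. \qed
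\end{proof}

\subsection{The equation}

Fix a stack machine. We use distinct constants $o,\iota,\tau_1,\dots,\tau_s,\xi_1,\dots,\xi_m$. Put
\[\kappa(A)=\tau_1\to\dots\to\tau_s\to A\to o,\]
\[0\cdot A=\kappa(A)\to\iota\to o,\qquad 1\cdot A=\iota\to\kappa(A)\to o.\]
For words, let $(aw)\cdot A=a\cdot(w\cdot A)$, and let $w\cdot A=A$ if $w$ is empty. For a state $\ell$ with data $j,u_a,\ell_a$, define
\begin{align*}
V_a&=\xi_1\to\dots\to\xi_{j-1}\to u_a\cdot\xi_j\to\xi_{j+1}\to\dots\to\xi_m\to o,\\
K_a&=\kappa(\xi_j)\ \text{ with $\tau_{\ell_a}$ replaced by $\tau_{\ell_a}\wedge V_a$},\\
\Sigma_\ell&=\xi_1\to\dots\to\xi_{j-1}\to(K_0\to K_1\to o)\to\xi_{j+1}\to\dots\to\xi_m\to o.
\end{align*}
Write $X^m\to o$ for $X\to\dots\to X\to o$ with $m$ arrows, and put
\[U_\ell=\Sigma_\ell\wedge(X^m\to o),\qquad K=U_1\to\dots\to U_s\to X\to o.\]
These are all abbreviations. The only equation is
\begin{equation}\label{eq}
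X\approx K\to K\to o.
\end{equation}
Two consequences of Lemma \ref{cong} will be used. A type without $X$ is congruent only to itself. The type $K$ is congruent neither to some $U_\ell$, which is an intersection, nor to $X$, since this would give $U_1\approx K$.

\begin{proposition}\label{diverge}
If the machine is not mortal, some term typable with (\ref{eq}) has no normal form.
\end{proposition}
\begin{proof}
For a sequence $\vec t=t_1\dots t_s$, let $\langle w\rangle_{\vec t}\,N=N$ if $w$ is empty, and
\[\langle aw\rangle_{\vec t}\,N=\lambda f_0\lambda f_1\,(f_a\;\vec t\;\langle w\rangle_{\vec t}\,N).\]
For each state $\ell$, let $P_\ell=\lambda x_1\dots\lambda x_m\,(x_j\;C_0\;C_1)$, where
\[C_a=\lambda t_1\dots\lambda t_s\lambda y\,(t_{\ell_a}\;x_1\dots x_{j-1}\;\langle u_a\rangle_{\vec t}\,y\;\;x_{j+1}\dots x_m).\]
If $t_i:\tau_i$ and $N:A$, then $\langle w\rangle_{\vec t}\,N:w\cdot A$. So $C_a:K_a$ when $x_i:\xi_i$ for $i\ne j$, and $P_\ell:\Sigma_\ell$. If $t_i:U_i$ and $N:X$, then $\langle w\rangle_{\vec t}\,N:X$. So $C_a:K$ when $x_i:X$, and $P_\ell:X^m\to o$. Thus $P_\ell:U_\ell$.

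Let $z:X$ and $\vec P=P_1\dots P_s$. Code the configuration $(\ell,w_1,\dots,w_m)$ by
\[(P_\ell\;\langle w_1\rangle_{\vec P}\,z\;\dots\;\langle w_m\rangle_{\vec P}\,z),\]
which has type $o$. If $w_j=aw$, head reduction brings the code of $w_j$ to the head, then the instance of $C_a$, and yields the code of the next configuration. An infinite run thus gives an infinite head reduction. A term with an infinite head reduction has no normal form \cite{Bar}. \qed
\end{proof}

\subsection{Some lemmas on saturated sets}

We use the system $\Vdash$ for the equation (\ref{eq}), with the trivial simulation. Let $\SN(A)$ be the set of terms of $\SN$ that have type $A$ in $\Gamma_0$.

\begin{definition}
A set $Z\subseteq\SN(A)$ is \emph{saturated} if it contains each term of $\SN(A)$ that is of the form $(x\;\pi)$ or has a head redex with contractum in $Z$. For $Y\subseteq\SN(A)$ and $Z\subseteq\SN(B)$, let
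\[Y\To Z=\{M\in\SN(A\to B)\ \mid\ (M\;N)\in Z\text{ for all }N\in Y\}.\]
\end{definition}

By Lemma \ref{untyped}, if $Z$ is saturated then so is $Y\To Z$, and the following holds.
\begin{itemize}
\item[$(*)$] If $\lambda x\,M\in\SN(A\to B)$ and $M[x:=N]\in Z$ for all $N\in Y$, then $\lambda x\,M\in Y\To Z$.
\end{itemize}
In the routine cases, membership in a saturated set follows at once from saturation.

For $Z\subseteq\SN(X)$, put
\begin{align*}
\kappa(Z)&=\SN(U_1)\To\dots\To\SN(U_s)\To Z\To\SN(o),\\
0\cdot Z&=\kappa(Z)\To\SN(K)\To\SN(o),\\
1\cdot Z&=\SN(K)\To\kappa(Z)\To\SN(o),
\end{align*}
and define $w\cdot Z$ as for types. Finally, put
\[Z_0=\SN(K)\To\SN(K)\To\SN(o),\qquad Z_{n+1}=\kappa(Z_n)\To\kappa(Z_n)\To\SN(o).\]
The sets $w\cdot Z_n$ are saturated subsets of $\SN(X)$. We have $Z_0\subseteq Z_1$ because $\kappa(Z_0)\subseteq\SN(K)$, and then $Z_n\subseteq Z_{n+1}$ by induction.

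\begin{lemma}\label{rank}
Every term of $\SN(X)$ belongs to some $Z_n$.
\end{lemma}
\begin{proof}
Let $M\in\SN$ be typable and $n\ge h(M)$. Let $\theta$ send some variables of type $K$ to elements of $\kappa(Z_n)$. We prove the following by induction on $h(M)$, for all such $n$ and $\theta$.
\begin{itemize}
\item[(a)] $M[\theta]\in\SN$.
\item[(b)] If $M:K\to o$, then $M[\theta]\in\kappa(Z_n)\To\SN(o)$.
\item[(c)] If $M:X$, then $M[\theta]\in Z_{n+1}$.
\end{itemize}
The lemma is (c) with $\theta$ empty.

Let $M=(f\;\pi)$ with $f\in\dom(\theta)$. An arrow type of $M$ has some $U_i$ or $X$ as its left side, and never $K$. So only (a) has to be proved. The stack $\pi$ is an initial segment of a stack $T_1\dots T_s\,N$ with $T_i:U_i$ and $N:X$. For the terms that are present, (a) gives $T_i[\theta]\in\SN(U_i)$, and (c) gives $N[\theta]\in Z_n$. Here (c) is used with $n-1$, which is allowed since $h(N)<n$ and $\kappa(Z_n)\subseteq\kappa(Z_{n-1})$. As $\theta(f)\in\kappa(Z_n)$, we get $M[\theta]\in\SN$.

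Let $M=\lambda f\,M'$. Point (a) is routine. For (b) and (c), choose $f:K$ and extend $\theta$ by $f:=C$, for any $C\in\kappa(Z_n)$. By $(*)$, point (b) follows from (a) for $M'$, and (c) follows from (b) for $M'$. The other cases are routine. \qed
\end{proof}

Now fix a state $\ell$ and saturated sets $W_1,\dots,W_m\subseteq\SN(X)$. A \emph{pattern} is a sub-term of $\Sigma_\ell$. It is called positive (resp.\ negative) if it has a positive (resp.\ negative) occurrence in $\Sigma_\ell$. To each pattern $A$ we associate a type $A^\circ$ and a saturated set $|A|\subseteq\SN(A^\circ)$ as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
A&o&\iota&\tau_i&\xi_i&B\to B'&\tau_i\wedge V_a\\ \hline
A^\circ&o&K&U_i&X&B^\circ\to B'^\circ&U_i\\ \hline
|A|&\ \SN(o)\ &\ \SN(K)\ &\ \SN(U_i)\ &\ W_i\ &\ |B|\To|B'|\ &\ \SN(U_i)\cap|V_a|
\end{array}
\]
We have $(u_a\cdot\xi_j)^\circ\approx X$ and $K_a^\circ=K$. Hence $V_a^\circ$ and $\Sigma_\ell^\circ$ are both $X^m\to o$. Also $|u_a\cdot\xi_j|=u_a\cdot W_j$.

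The intersections $\tau_{\ell_a}\wedge V_a$ occur only negatively, and only as left sides of arrows. So positive patterns are primes, the right side of an arrow pattern is a prime, and a pattern has at most one arrow among its components.

\begin{lemma}\label{param}
For all saturated $W_1,\dots,W_m$, we have $\SN(U_\ell)\subseteq|\Sigma_\ell|$.
\end{lemma}
\begin{proof}
We follow two typings of the same term at once. Let $M\in\SN$ be typable both in $\Gamma_0$ and in a context $\Delta$. Let $\theta$ be such that, for each $x\in\dom(\theta)$, there is a negative pattern $A$ with $x:A$ in $\Delta$, $x:A^\circ$ in $\Gamma_0$, and $\theta(x)\in|A|$. Note that $\theta$ is typed from $\Gamma_0$ to $\Gamma_0$. We prove the following by induction on $h(M)$.
\begin{itemize}
\item[(a)] $M[\theta]\in\SN$.
\item[(b)] If $B$ is a positive pattern, $\Delta\Vdash M:B$ and $\Gamma_0\Vdash M:B^\circ$, then $M[\theta]\in|B|$.
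\end{itemize}
The lemma is (b) with $\Delta=\Gamma_0$, $\theta$ empty and $B=\Sigma_\ell$. In the routine cases, Lemma \ref{typing} is applied to both typings.

Let $M=\lambda x\,M'$. Point (a) is routine. In (b), $B$ is an arrow $A\to B'$, with $A$ negative and $B'$ positive. Choose $x$ of type $A^\circ$ in $\Gamma_0$ and declare it of type $A$ in $\Delta$. By Lemma \ref{typing}(5), $M'$ has the types $B'^\circ$ and $B'$ in these contexts. For each $N\in|A|$, the \IH{} applies to $M'$ and to $\theta$ extended by $x:=N$. We conclude by $(*)$.

Let $M=x\in\dom(\theta)$, with pattern $A$. Point (a) is clear. In (b), $B$ is $A$ or a conjunct of $A$, so $\theta(x)\in|A|\subseteq|B|$.

Let $M=(x\;N_1\dots N_n)$ with $n>0$ and $x\in\dom(\theta)$, with pattern $A$. The typing in $\Delta$ uses the unique arrow component
\[A'=B_1\to\dots\to B_n\to A''\]
of $A$. Thus $\Delta\Vdash N_i:B_i$, the $B_i$ are positive, and $\theta(x)\in|A'|$. In (b) we have $B=A''$. In $\Gamma_0$, some component $p$ of $A^\circ$ accepts $N_1\dots N_n$, and in (b) we can take $p$ with result $B^\circ$. There are two possibilities.
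\begin{itemize}
\item $p=A'^\circ$. Then $\Gamma_0\Vdash N_i:B_i^\circ$. By the \IH, $N_i[\theta]\in|B_i|$. So $M[\theta]\in|A''|$, which gives (a) and (b).
\item $A=\tau_{\ell_a}\wedge V_a$ and $p=\Sigma_{\ell_a}$. This prime does not contain $X$, so it is safe by Lemma \ref{finite}(1). It is a type of $\theta(x)\in\SN$, and it accepts the terms $N_i[\theta]$, which are in $\SN$ by the \IH. This gives (a). In (b), the type $B^\circ=X^{m-n}\to o$ is congruent to a type without $X$. So $n=m$ and $B=o$, and (b) follows from (a). \qed
\end{itemize}
\end{proof}

\subsection{Proof of the strong normalization}

\begin{lemma}\label{key}
Assume the machine is mortal. For every configuration $(\ell,w_1,\dots,w_m)$ and all integers $n_1,\dots,n_m$,
\[\SN(U_\ell)\ \subseteq\ w_1\cdot Z_{n_1}\To\dots\To w_m\cdot Z_{n_m}\To\SN(o).\]
\end{lemma}
\begin{proof}
By lexicographic induction on $n_1+\dots+n_m$ and the length of the run from the configuration. Let $j,u_a,\ell_a$ be the data of $\ell$. Put $W_i=w_i\cdot Z_{n_i}$ for $i\ne j$. By Lemma \ref{param}, it is enough to choose a saturated $W_j$ such that
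\begin{equation}\label{goal}
w_j\cdot Z_{n_j}\ \subseteq\ |K_0|\To|K_1|\To\SN(o).
\end{equation}
We always have $|K_a|\subseteq\SN(K)$. Moreover,
\[|V_a|=W_1\To\dots\To u_a\cdot W_j\To\dots\To W_m\To\SN(o),\]
and if $\SN(U_{\ell_a})\subseteq|V_a|$, then $|K_a|=\kappa(W_j)$.
\begin{itemize}
\item If $w_j=aw$, take $W_j=w\cdot Z_{n_j}$. The inclusion $\SN(U_{\ell_a})\subseteq|V_a|$ is the \IH{} for the next configuration. So $|K_a|=\kappa(W_j)$, and (\ref{goal}) follows from the definition of $a\cdot W_j$.
\item If $w_j$ is empty and $n_j>0$, take $W_j=Z_{n_j-1}$. The sum of the integers decreases, so the \IH{} gives $\SN(U_{\ell_a})\subseteq|V_a|$ for both values of $a$. Thus $|K_0|=|K_1|=\kappa(Z_{n_j-1})$, and (\ref{goal}) is the definition of $Z_{n_j}$.
\item If $w_j$ is empty and $n_j=0$, take $W_j=Z_0$. Then (\ref{goal}) follows from the definition of $Z_0$. \qed
\end{itemize}
\end{proof}

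\begin{proposition}\label{converge}
If the machine is mortal, every term typable with (\ref{eq}) is in $\SN$.
\end{proposition}
\begin{proof}
Each $U_\ell$ is safe. Indeed, its component $\Sigma_\ell$ is safe by Lemma \ref{finite}(1). By Lemma \ref{rank} and Lemma \ref{key} with empty words, the terms of $\SN(U_\ell)$ are also persistent for the component $X^m\to o$.

The elements of $Z_0$ are $X$-persistent by definition. So a term of $\SN(K)$ applied to arguments taken successively in $\SN(U_1),\dots,\SN(U_s),Z_0$ stays in $\SN$, by Lemma \ref{pers}. This means that $\kappa(Z_0)=\SN(K)$. Hence $Z_1=Z_0$, and $Z_n=Z_0$ for all $n$. By Lemma \ref{rank}, $X$ is safe. We conclude by Lemmas \ref{transl} and \ref{finite}. \qed
\end{proof}

\begin{proof}[of Theorem \ref{limit}]
Take the equation (\ref{eq}) for the machine of Lemma \ref{machine}, and apply Propositions \ref{converge} and \ref{diverge}. The second implication uses only the correctness of a fixed counter program, the step by step simulation of Proposition \ref{diverge}, and the standardization theorem. All three are provable in $\PA$. \qed
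\end{proof}

\section{Some applications}\label{appl}

Say that an equation is strongly (resp.\ weakly) normalizing if all the $\lambda$-terms typable with it are.

\subsection{Criteria for normalization}

\begin{corollary}
The set of strongly normalizing equations $X\approx F$ on intersection types is $\Pi^0_2$-complete, and so is the set of weakly normalizing ones. The same holds for finite sets of equations between arbitrary intersection types.
\end{corollary}
\begin{proof}
Hardness is Theorem \ref{limit}. Each property says that for every typing derivation there is a finite witness, namely the reduction tree of the term or a reduction to normal form. \qed
\end{proof}

Thus the condition asked for in Problem 11 of \cite{TLCA} cannot be decidable, nor even $\Sigma^0_2$.

\subsection{The strength needed to prove normalization}

By Theorem \ref{main} and Example 1, $\PA$ proves the strong normalization of (\ref{gentzen}), for the $\lambda\mu$-calculus as well. For arbitrary normalizing equations, the question of \cite{DN} has a negative answer.

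\begin{corollary}
Let $T$ be a consistent recursively axiomatized extension of $\PA$. There is a strongly normalizing equation whose weak normalization is not provable in $T$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{limit} to the consistency statement of $T$, which is true. In $\PA$, the weak normalization of the equation implies this statement. We conclude by G\"odel's second incompleteness theorem. \qed
\end{proof}

\begin{corollary}
For every total recursive function $f$, there are a strongly normalizing equation and typable terms $M_n$ of size $O(n)$ such that $M_n$ has a reduction of length at least $f(n)$.
\end{corollary}
\begin{proof}
Let $R(n,t)$ say that the computation of $f(n)$ ends within $t$ steps with a value at most $t$. Let $M_n$ be the code of the configuration that starts the program of Lemma \ref{machine} on $n$, with the other counters at $0$. The run has at least $f(n)$ steps, and each of them takes at least one head reduction step. \qed
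\end{proof}

\section{Remarks and open questions}\label{open}

\begin{enumerate}
\item Tameness is sufficient and, by Section \ref{appl}, not necessary. In (\ref{eq}), the conjunct $X^m\to o$ is harmless because the terms of type $\Sigma_\ell$ behave uniformly in the constants. Simulations do not capture this. Is there a natural decidable class that contains the tame systems and takes some of this uniformity into account?
\item The sets $w\cdot Z_n$ have definitions of unbounded logical complexity. We do not claim that the first implication of Theorem \ref{limit} is provable in $\PA$. If it is, then the normalization statements of single equations are, up to equivalence in $\PA$, exactly the $\Pi^0_2$ sentences.
\item The number of intersections in (\ref{eq}) grows with the machine. Is normalization decidable when $F$ contains only one intersection?
\end{enumerate}

\end{document}
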